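# Schauder estimates for degenerate equations across singular zeros of the weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schauder theorem of Terracini, Tortone and Vita for equations with weight $|\rho|^a$ requires $\nabla\rho\ne0$ on $\{\rho=0\}$. We remove this requirement when $\rho$ solves the underlying elliptic equation. In every dimension and at an arbitrary singular zero, we prove a pointwise Schauder estimate of each order, with forcing terms, for all $a>3/2$ outside a discrete set. We also prove classical $C^{k+1,\alpha}$ estimates across the whole zero set in several settings. They contain Vita's recent theorem on ratios of solutions as the case $a=2$ without forcing. The main ingredient is a Liouville theorem obtained by analytic continuation in the exponent $a$.

## 1. Introduction

Consider
$$-\operatorname{div}(|\rho|^aA\nabla w)=|\rho|^af+\operatorname{div}(|\rho|^aF)\qquad\text{in }B_1\subset\mathbb R^n,\quad n\ge2.\tag{1.1}$$
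Put $Z=\{\rho=0\}$ and $\Sigma=\{\rho=|\nabla\rho|=0\}$.

### Known results

Terracini, Tortone and Vita [1, Theorem 1.1] treat $a>-1$, $\rho\in C^{k+1,\alpha}$, $A,F\in C^{k,\alpha}$ and $f\in C^{k-1,\alpha}$, **assuming $\Sigma=\emptyset$**. They show that energy solutions are $C^{k+1,\alpha}$ up to $Z$ from each side. By their gluing lemma, continuous solutions are $C^{k+1,\alpha}$ across $Z$. Dong, Jeon and Vita [2] obtained versions with Dini mean oscillation data, still with $\Sigma=\emptyset$.

The case $\Sigma\neq\emptyset$ has been studied for weights satisfying $\operatorname{div}(A\nabla\rho)=0$. The best results I know are the following.

* **$a=2$, $f=F=0$, any $n$.** Here $w=v/\rho$ is the ratio of two solutions with $v=0$ on $Z$. Vita [8] proves $w\in C^{k+1,\alpha}$ when $A$ is Lipschitz and $C^{k,\alpha}$, uniformly in the doubling constant of $\rho$. Earlier results are due to Logunov and Malinnikova [3], Lin and Lin [4], Terracini, Tortone and Vita [1, 5], and Fioravanti [7].
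* **$a\ge0$, $f=F=0$, $n=2$.** Continuous solutions are $C^{1,\alpha}$ when $A$ is Lipschitz [6].

For $a\ne2$ and $n\ge3$, I know of no Schauder estimate at a general singular zero. Monomial weights are treated in [9]. The obstacle is the Liouville theorem: for $a=2$ it reduces to a statement about the Laplacian, and in [6] it rests on conformal maps.

### Setting

Fix an integer $k\geq0$ and $\alpha\in(0,1)$, and put $\beta=k+1+\alpha$. Let $A$ be symmetric, with $A\ge\Lambda^{-1}I$ and $\|A\|_{C^{k,\alpha}(B_1)}\le\Lambda$. Let $\rho\not\equiv0$ satisfy
$$\operatorname{div}(A\nabla\rho)=0\ \text{ in }B_1,\qquad \sup_{B_{2r}(x)}|\rho|\le D\sup_{B_r(x)}|\rho|\quad\text{whenever }B_{2r}(x)\subset B_1.\tag{1.2}$$
For Lipschitz $A$, the doubling condition holds automatically on smaller balls [11].

Let $X_\rho$ be the space of functions $w$ with $\rho w\in H^1_{\rm loc}$ and $w\nabla\rho\in L^2_{\rm loc}$. Define
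$$\mathcal L_aw=\operatorname{div}\big(A\nabla(\rho w)+(a-2)\,wA\nabla\rho\big).$$
Away from $Z$, multiplying (1.1) by $\rho|\rho|^{-a}$ gives
$$-\mathcal L_aw=\rho f+\operatorname{div}(\rho F)+(a-1)F\cdot\nabla\rho.\tag{1.3}$$
We call $w$ a **solution** if $w\in X_\rho$ and (1.3) holds in distributions in all of $B_1$. By Lemma 2.2, this includes every continuous function that solves (1.1) in $B_1\setminus Z$. For $a=2$ it also includes every ratio as above. Some matching condition on $Z$ is necessary, as $w=\operatorname{sgn}\rho$ shows.

Write $\mathcal P_m$ for the polynomials of degree at most $m$, and set
$$[w]_{x,r}=\frac{\|\rho w\|_{L^2(B_r(x))}}{\|\rho\|_{L^2(B_r(x))}},\qquad \mathcal M=[w]_{0,1}+\|F\|_{C^{k,\alpha}(B_1)}+\|f\|_{C^{k-1,\alpha}(B_1)}.$$
For $k=0$ the last norm means $\|f\|_{L^\infty}$. We assume $\mathcal M<\infty$. Note that $[w]_{0,1}\le\|w\|_{L^\infty}$.

### New results

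When $A=I$ and $\rho=U$ is a nonzero harmonic polynomial, we write $L_a$ for $\mathcal L_a$. Let $\mathcal N(U,a)$ be the space of $W\in X_U(\mathbb R^n)$ such that $L_aW$ is a polynomial and $[W]_{0,R}=O(R^\beta)$ as $R\to\infty$. The polynomials in this space are exactly those of $\mathcal P_{k+1}$. Define
$$\mathcal E(U)=\{a>3/2:\ \mathcal N(U,a)\ne\mathcal P_{k+1}\}.$$
Throughout, *discrete* means without accumulation points in $(3/2,\infty)$.

**Theorem A (Liouville theorem).** *For every homogeneous harmonic polynomial $U\neq0$, the set $\mathcal E(U)$ is discrete and does not contain $2$. It is empty if, after a rotation, $U$ depends on at most two variables.*

A homogeneous harmonic polynomial $U\ne0$ of degree $d$ is the *leading polynomial* of $\rho$ at $x_0$ if
$$\rho(x_0+A(x_0)^{1/2}x)=U(x)+o(|x|^d).$$
For Lipschitz $A$ it exists at every point [12].

**Theorem B (arbitrary singular points).** *Let $\rho$ have leading polynomial $U$ at $x_0\in\overline B_{1/2}$, and let $a\in(3/2,\infty)\setminus\mathcal E(U)$. For every solution $w$ there is $P\in\mathcal P_{k+1}$ with*
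$$\|P\|_{L^\infty(B_1)}+\sup_{0<r\le1/4}\frac{[w-P]_{x_0,r}}{r^{k+1+\alpha}}\le C\mathcal M .$$
*The constant $C$ is independent of $w,f,F$.*

Call $x_0\in\Sigma$ *ordinary* if $\rho$ has a leading polynomial $U$ at $x_0$ with $\nabla U\ne0$ on $\mathbb R^n\setminus\{0\}$.

**Theorem C (classical estimates).** *Every solution satisfies*
$$\|w\|_{C^{k+1,\alpha}(B_{1/2})}\le C\mathcal M$$
*in each of the following cases.*

1. *$n\ge2$ and $|a-2|\le\varepsilon$. Here $\varepsilon>0$ and $C$ depend only on $n,k,\alpha,\Lambda,D$.*
2. *$n=2$ and $a>3/2$. Here $C$ depends only on $a,k,\alpha,\Lambda,D$.*
3. *$n\geq 2$, all points of $\Sigma\cap\overline B_{1/2}$ are ordinary, and $a>3/2$ lies outside a discrete set.*
4. *$n=3$, $\rho$ is real analytic with arbitrary singularities, and $a>3/2$ lies outside a discrete set.*

*In cases 3 and 4, the discrete set and $C$ are independent of $w,f,F$.*

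Case 1 with $a=2$ and $f=F=0$ gives the Schauder theorems of [8]. Even for $a=2$, it adds forcing terms and removes the Lipschitz assumption when $k=0$. For $a>3/2$, case 2 extends [6] to all orders and to nonzero forcing. The order of regularity is optimal, since every $w\in C^{k+1,\alpha}$ is a solution with $f=0$ and $F=-A\nabla w$.

**Limitations.** I do not know whether $\mathcal E(U)$ is ever nonempty. Exponents $a\le3/2$ and one-sided problems are not covered. The threshold $3/2$ cannot be lowered for our class of solutions: for $1<a<3/2$, $A=I$ and $\rho=x_n$, the unbounded function $|x_n|^{1-a}$ is a solution with $f=F=0$.

**Method.** Section 5 uses a blow-up in the tradition of Simon [15], with the weighted polynomial excess used by Vita [8]. The new ingredients are the formulation (1.3), which is affine in $a$ and encodes the matching across $Z$, and Theorem A.

## 2. Energy estimates

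Put $h(x,r)=\sup_{B_r(x)}|\rho|$. By (1.2), $\rho$ does not vanish identically on any ball. By (1.2) and the interior gradient estimate, every $B_r(x)\subset B_1$ contains a ball of radius $cr$ on which $|\rho|\ge c\,h(x,r)$. In particular $Z$ has measure zero, and $\int_{B_r(x)}\rho^2\simeq r^nh(x,r)^2$.

Doubling also gives $h(0,1)\le Ch(x,1/4)$ for $x\in\overline B_{1/2}$. Thus, for such $x$, for $r\le1/4$ and for $P\in\mathcal P_{k+1}$,
$$\sup_{B_r(x)}|P|\le C[P]_{x,r},\qquad [g]_{x,r}\le C[g]_{x,2r},\qquad [g]_{x,1/4}\le C[g]_{0,1}.\tag{2.1}$$

Write $\|Y\|_A^2=\int AY\cdot Y$. The identity below refines the Hardy inequality of [1].

**Lemma 2.1.** *Let $w\in X_\rho$, $v=\rho w$ and $Y=w\nabla\rho$. If $w$ has compact support, then*
$$\|Y\|_A^2=2\int AY\cdot\nabla v,\qquad\text{hence}\qquad\|Y\|_A\le2\|\nabla v\|_A.\tag{2.2}$$
*For any $w\in X_\rho(B_{2R})$ and $a>3/2$,*
$$\|\nabla v\|_{L^2(B_R)}+\|Y\|_{L^2(B_R)}\le C\big(R^{-1}\|v\|_{L^2(B_{2R})}+\|\mathcal L_aw\|_{H^{-1}(B_{2R})}\big),\tag{2.3}$$
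*where $C=C(n,\Lambda,a)$ is locally bounded in $a$.*

*Proof.* Test the equation of $\rho$ with $v^2\rho/(\rho^2+\epsilon^2)$. Letting $\epsilon\to0$ gives (2.2) by dominated convergence. Consequently, for compactly supported $w$,
$$\int A(\nabla v+(a-2)Y)\cdot\nabla v=\|\nabla v\|_A^2+\tfrac{a-2}2\|Y\|_A^2\ge c_a\|\nabla v\|_A^2,\qquad c_a=\min\{1,2a-3\}.$$
For general $w$, apply this to $\eta w$, where $\eta$ is a cutoff between $B_R$ and $B_{2R}$. We obtain
$$-\langle\mathcal L_aw,\eta^2v\rangle\ge c_a\|\nabla(\eta v)\|_A^2-\|v\nabla\eta\|_A^2-|a-2|\,\|\eta Y\|_A\|v\nabla\eta\|_A .$$
Now (2.2) for $\eta w$ and Young's inequality give (2.3). ∎

**Lemma 2.2.** *(a) Let $f,F$ be bounded. If $w\in C(B_1)\cap H^1_{\rm loc}(B_1\setminus Z)$ solves (1.1) weakly in $B_1\setminus Z$, then $w$ is a solution.*

*(b) If $\operatorname{div}(A\nabla v)=0$ in $B_1$ and $v=0$ on $Z$, then $v/\rho$ is a solution with $a=2$ and $f=F=0$.*

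*Proof.* (a) Let $\eta\in C_c^\infty(B_1)$. Testing the equation of $\rho$ with $\eta^2\max\{-2\epsilon,\min\{\rho,2\epsilon\}\}$ gives
$$\int_{\{|\rho|<2\epsilon\}}\eta^2|\nabla\rho|^2\le C\epsilon.\tag{2.4}$$
Let $\sigma$ be smooth, odd and nondecreasing, with $\sigma=0$ on $[0,1]$ and $\sigma=1$ on $[2,\infty)$. Put $\sigma_\epsilon=\sigma(\rho/\epsilon)$ and $b(t)=t\sigma'(t)+(1-a)\sigma(t)$. Testing (1.1) with $\rho|\rho|^{-a}\sigma_\epsilon\eta^2w$ gives
$$\int\rho\sigma_\epsilon\eta^2A\nabla w\cdot\nabla w+\frac12\int b(\rho/\epsilon)\eta^2A\nabla\rho\cdot\nabla(w^2)\le C+C\int\rho\sigma_\epsilon|\eta||\nabla w| .$$
The second integral is bounded uniformly in $\epsilon$, by integration by parts and (2.4). Hence $|\rho||\nabla w|^2\in L^1_{\rm loc}(B_1)$.

Put $\chi=\sigma^2$. Approximating $\rho w$ by $\chi(\rho/\epsilon)\rho w$ shows that $w\in X_\rho$, with $\nabla(\rho w)=\rho\nabla w+w\nabla\rho$.

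Equation (1.3) holds away from $Z$. Test it with $\chi(\rho/\epsilon)\varphi$, where $\varphi\in C_c^\infty(B_1)$. The terms containing $\chi'$ are
$$\int\varphi\,\tfrac\rho\epsilon\,\chi'(\tfrac\rho\epsilon)\,(A\nabla w+F)\cdot\nabla\rho+(a-1)\int\varphi w\,m_\epsilon,\qquad m_\epsilon=\tfrac1\epsilon\chi'(\tfrac\rho\epsilon)A\nabla\rho\cdot\nabla\rho .$$
The first tends to $0$ by Cauchy–Schwarz, (2.4) and the integrability of $|\rho||\nabla w|^2$. The functions $m_\epsilon=\operatorname{div}(\chi(\rho/\epsilon)A\nabla\rho)$ are bounded in $L^1_{\rm loc}$ by (2.4), and tend to $0$ in distributions. Since $\varphi w$ is continuous, the second term also tends to $0$. Thus (1.3) holds in $B_1$.

(b) For $t>0$, the function $v_t=\operatorname{sgn}(v)(|v|-t)_+$ vanishes near $Z$. Apply (2.2) to $\eta v_t/\rho$ and let $t\to0$. This gives $v/\rho\in X_\rho$, and $\mathcal L_2(v/\rho)=\operatorname{div}(A\nabla v)=0$. ∎

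## 3. Proof of Theorem A

We use three classical results.

* **Division lemma** (Murdoch [10]; see [5, Lemma 5.6]). A polynomial vanishing on the real zero set of a nonzero harmonic polynomial $U$ is divisible by $U$.
* **Analytic Fredholm theorem.** If a holomorphic family of Fredholm operators on a connected open subset of $\mathbb C$ is invertible at one point, then the points of noninvertibility have no accumulation point in that set.
* **Rellich–Kato theorem** [13, Ch. VII, Theorem 3.9 and Remark 4.22]. Consider a self-adjoint holomorphic family of closed forms with fixed domain and compact resolvent, defined near a real interval. All its eigenvalues, with an orthonormal eigenbasis, can be chosen real analytic on the whole interval.

Let $d=\deg U$. If $d=0$, the elements of $\mathcal N=\mathcal N(U,a)$ are polyharmonic with polynomial growth, hence polynomials. So assume $d\ge1$. We allow complex-valued functions, write $r=|x|$, and denote the unit sphere by $\mathbb S$. For smooth $W$,
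$$L_aW=U\Delta W+a\nabla U\cdot\nabla W.$$

### Step 1. The space $\mathcal N$ is finite-dimensional

Let $W\in\mathcal N$, $V=UW$ and $Q=L_aW$. Fix a ball $B'\Subset B_1\setminus\{U=0\}$. On $B'$, $Q$ is obtained from $V$ by a second-order operator with smooth coefficients. Hence
$$\|Q\|_{H^{-2}(B')}\le C\|V\|_{L^2(B_1)}.$$
Apply this to $W(R\,\cdot)$, for which $Q$ is replaced by $R^{2-d}Q(R\,\cdot)$. Letting $R\to\infty$ gives $\deg Q\le d+k-1$. Equivalence of norms on $\mathcal P_{d+k-1}$, estimate (2.3) and scaling now yield
$$\|\nabla V\|_{L^2(B_R)}\le CR^{-1}\|V\|_{L^2(B_{2R})}\qquad(W\in\mathcal N,\ R>0).$$

We conclude by the argument of Colding–Minicozzi and Kleiner [14]. Cover $B_R$ by $J=J(\epsilon,n)$ nonoverlapping cubes of side $\epsilon R$ contained in $B_{2R}$. If $V$ has mean zero on each cube, Poincaré's inequality gives
$$\int_{B_R}|V|^2\le C\epsilon^2\int_{B_{4R}}|V|^2.$$
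Put $\kappa=n+2d+2\beta$, and choose $\epsilon$ with $C\epsilon^2\le4^{-2\kappa}$.

Let $g(R)$ be the Gram determinant in $L^2(B_R)$ of $m$ independent elements of $U\mathcal N$. It is positive for large $R$, and $g(R)=O(R^{m\kappa})$. The min–max principle gives $g(4R)\ge4^{2\kappa(m-J)}g(R)$. Therefore $m\le2J$.

### Step 2. Reduction to the sphere

Suppose $\mathcal N\ne\mathcal P_{k+1}$. Dilations act continuously on $\mathcal N$, with generator $x\cdot\nabla$, and commute with $x\mapsto-x$. Decompose $\mathcal N$ by parity and into generalized eigenspaces of $x\cdot\nabla$. We find an even or odd nonpolynomial generalized eigenvector $W$, with eigenvalue $\gamma\in\mathbb C$, such that $P=(x\cdot\nabla-\gamma)W$ is a polynomial.

Either $P=0$, or $P$ is homogeneous of degree $\gamma\in\{0,\dots,k+1\}$. In both cases
$$W=r^\gamma\phi(x/r)+P\log r,\qquad 1-d-\tfrac n2<\operatorname{Re}\gamma\le\beta.\tag{3.1}$$
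When $P=0$, the bounds on $\gamma$ follow from $W\nabla U\in L^2(B_1)$ and from the growth condition. The function $\phi$ belongs to the Hilbert space
$$X(\mathbb S)=\{\phi:\ U\phi\in H^1(\mathbb S),\ \phi\nabla_{\mathbb S}U\in L^2(\mathbb S)\}.$$

Put $\lambda=d(d+n-2)$ and $\mu_a(\gamma)=\gamma(\gamma+n-2+ad)$. Define $T_{a,\mu}:X(\mathbb S)\to H^{-1}(\mathbb S)$ by
$$T_{a,\mu}\phi=\Delta_{\mathbb S}(U\phi)+(a-2)\operatorname{div}_{\mathbb S}(\phi\nabla_{\mathbb S}U)+(\mu+(a-1)\lambda)U\phi .$$
For smooth $\phi$ this equals $U\Delta_{\mathbb S}\phi+a\nabla_{\mathbb S}U\cdot\nabla_{\mathbb S}\phi+\mu U\phi$. Polar coordinates give, on $\mathbb R^n\setminus\{0\}$,
$$\begin{aligned}L_a(r^\gamma\phi)&=r^{\gamma+d-2}\,T_{a,\mu_a(\gamma)}\phi,\\ L_a(P\log r)&=(L_aP)\log r+(2\gamma+n-2+ad)\,r^{-2}UP.\end{aligned}\tag{3.2}$$
Let $\Pi_M=\mathcal P_M|_{\mathbb S}$. Since $L_aW$ is a polynomial, one of the following holds:

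* **(i)** $T_{a,\mu_a(\gamma)}\phi=0$;
* **(ii)** $\gamma$ is an integer in $[-d,k+1]$, and $T_{a,\mu_a(\gamma)}\phi\in\Pi_{d+k+1}$.

**Claim.** *The function $\phi$ is not the restriction of a polynomial.*

Let $P_1$ be a homogeneous polynomial of degree $l$, not divisible by $r^2$, and let $s=\gamma-l\ne0$. Then
$$L_a(r^sP_1)=r^{s-2}\big\{r^2L_aP_1+s(\gamma+l+n-2+ad)\,UP_1\big\}.\tag{3.3}$$
The coefficient of $UP_1$ is nonzero by (3.1). The polynomial $r^2$ is irreducible over $\mathbb R$ and does not divide the harmonic polynomial $U$. Hence the polynomial in braces is not divisible by $r^2$.

Suppose $\phi$ is the restriction of a polynomial. Since it is even or odd, either $\phi=0$ or $r^\gamma\phi=r^sP_1$, with $P_1$ homogeneous and not divisible by $r^2$. The logarithmic term in $L_aW$ must vanish, so $L_aP=0$. By (3.2), $r^2L_a(r^\gamma\phi)$ is then a polynomial. If $\phi\neq0$, (3.3) forces $s$ to be a nonnegative even integer. So $r^\gamma\phi$ is a polynomial.

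As $W$ is not a polynomial, $P\neq0$. Now (3.2) shows that $r^{-2}UP$ is a polynomial, so $r^2$ divides $P$. Factor the largest power of $r^2$ out of $P$ and apply (3.3). This gives $L_aP\ne0$, a contradiction, and proves the claim.

### Step 3. Analytic continuation along a curve

For $\phi\in X(\mathbb S)$ put $v=U\phi$ and $Y=\phi\nabla_{\mathbb S}U$. Since $-\Delta_{\mathbb S}U=\lambda U$, the proof of (2.2) gives
$$2\operatorname{Re}\int Y\cdot\nabla\bar v=\int|Y|^2+\lambda\int|v|^2.$$
Therefore, for $a>3/2$,
$$\|Y\|_2\le2\|\nabla v\|_2,\qquad-\operatorname{Re}\langle T_{a,\mu}\phi,\bar v\rangle\ge c_a\|\nabla v\|_2^2-C\|v\|_2^2.\tag{3.4}$$
By Rellich's compactness theorem, $T_{a,\mu}$ has finite-dimensional kernel and closed range.

**Lemma 3.1.** *Let $\mu:(3/2,\infty)\to\mathbb R$ be real analytic, and let $M\in\mathbb N$. Consider the exponents $a$ for which some nonpolynomial $\phi\in X(\mathbb S)$ satisfies $T_{a,\mu(a)}\phi\in\Pi_M$. They form a discrete set that does not contain $2$.*

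*Proof.* Enlarge $M$ so that $M>d$ and $M(M+n-2)\ge\mu(2)+\lambda$. By (3.2), $T_{a,\mu}\Pi_{M-d}\subset\Pi_M$. Thus $T_{a,\mu(a)}$ induces operators between Hilbert spaces,
$$\widetilde T_a:X(\mathbb S)/\Pi_{M-d}\longrightarrow H^{-1}(\mathbb S)/\Pi_M,$$
with finite-dimensional kernel and closed range.

We show that $\widetilde T_2$ is injective. Suppose $(\Delta_{\mathbb S}+\mu(2)+\lambda)v\in\Pi_M$, where $v=U\phi$. Expanding in spherical harmonics gives $v\in\Pi_M$. Since $v\nabla_{\mathbb S}U/U\in L^2$, the function $v$ vanishes at the regular zeros of $U$ on $\mathbb S$. By Hopf's lemma these are dense among all its zeros.

The even and odd parts of $v$ therefore extend to homogeneous polynomials, of degree $M$ or $M-1$, that vanish on $\{U=0\}$. The division lemma gives $\phi\in\Pi_{M-d}$, as required.

The operators $\widetilde T_a^*\widetilde T_a$ are self-adjoint, Fredholm and real analytic in $a$. They extend to a holomorphic Fredholm family on a connected neighbourhood of $(3/2,\infty)$, and this family is invertible at $a=2$. The analytic Fredholm theorem completes the proof. ∎

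Taking $\mu(a)=\mu_a(\gamma)$, the lemma handles the finitely many cases in (ii).

### Step 4. Case (i) lies on analytic curves

Put $G=\nabla_{\mathbb S}U/U$, $\Omega=\mathbb S\setminus\{U=0\}$ and
$$\mathbb H=U\,X(\mathbb S)=\{\psi\in H^1(\mathbb S):\psi G\in L^2\}.$$
By (3.4), the norm of $\mathbb H$ is equivalent to the $H^1$ norm. The cutoffs $\chi(U/\epsilon)$ from Lemma 2.2 show that $C_c^\infty(\Omega)$ is dense in $\mathbb H$. It follows that multiplication by $\operatorname{sgn}(U)|U|^s$ is bounded on $\mathbb H$ for $s\ge0$.

For $a>1$ consider the forms
$$\mathfrak q_a(\psi)=\int_{\mathbb S}|\nabla\psi|^2+\frac{a(a-2)}4|G|^2|\psi|^2,\qquad\psi\in\mathbb H .$$
They are closed in $L^2(\mathbb S)$, by (3.4) and the inequality $a(a-2)>-1$. The associated self-adjoint operators $H_a$ have compact resolvent. The Rellich–Kato theorem gives real analytic eigenvalues $\nu_j(a)$ and normalized eigenfunctions $\psi_j(a)$ on $(1,\infty)$. Moreover,
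$$\nu_j'(a)=\frac{a-1}2\int|G|^2|\psi_j|^2\ge0.$$
A direct computation in $\Omega$ gives
$$\big(H_a-\mu-\tfrac{a\lambda}2\big)\big(|U|^{a/2}\phi\big)=-|U|^{a/2}U^{-1}\,T_{a,\mu}\phi.\tag{3.5}$$

We claim that if $a>3/2$ and $T_{a,\mu}$ is not injective, then $\mu+a\lambda/2$ is an eigenvalue of $H_a$.

For $a\ge2$ this follows from (3.5), because $|U|^{a/2}\phi\in\mathbb H$ for every $\phi\in X(\mathbb S)$.

For $3/2<a<2$, suppose that $\mu+a\lambda/2$ is not an eigenvalue. Let $T^0:X(\mathbb S)\to\mathbb H^*$ be $T_{a,\mu}$ tested only against $\mathbb H$. By (3.4) and the Lax–Milgram theorem, $T^0$ is Fredholm of index zero. Given $g\in C_c^\infty(\Omega)$, solve
$$(H_a-\mu-a\lambda/2)\psi=-|U|^{a/2}g/U,\qquad\psi\in\mathbb H.$$
Since $a<2$, the function $\phi=|U|^{-a/2}\psi$ belongs to $X(\mathbb S)$, and $T^0\phi=g$ by (3.5). Such $g$ are dense in $\mathbb H^*$. Hence $T^0$ is onto, and therefore injective. So $T_{a,\mu}$ is injective, which proves the claim.

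In case (i) we thus have $\mu_a(\gamma)=\nu_j(a)-a\lambda/2$ for some $j$. In particular $\mu_a(\gamma)$ is real, so $\mu_a(\gamma)\le\mu_a(\operatorname{Re}\gamma)$. If $a\le a_1$, then (3.1) gives $\nu_j(3/2)\le\nu_j(a)\le C(a_1)$. Only finitely many $j$ satisfy this. Apply Lemma 3.1 to each of the corresponding curves $\mu(a)=\nu_j(a)-a\lambda/2$.

Together with case (ii), this shows that $\mathcal E(U)\cap(3/2,a_1]$ lies in a finite union of discrete sets, none of which contains $2$. Since $a_1$ is arbitrary, the first assertion of Theorem A follows.

### Step 5. Polynomials in two variables

First let $n=2$. We may assume $U=r^d\sin d\theta$. Since $U$ and $\partial_\theta U$ have no common zero on the circle, $\phi=\sum c_je^{ij\theta}$ belongs to $L^2$.

In both (i) and (ii), $U\phi''+aU'\phi'+\mu U\phi$ is a trigonometric polynomial. Hence, for large $j$,
$$c_{j+2d}=\frac{j^2+adj-\mu}{(j+2d)^2-ad(j+2d)-\mu}\,c_j=\Big(1+\frac{2d(a-2)}j+O(j^{-2})\Big)c_j .$$
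On each residue class modulo $2d$, either $c_j$ is eventually zero or $|c_j|\simeq j^{a-2}$. The second alternative is not square summable when $a>3/2$. The same argument applies to $\phi(-\theta)$. Thus $\phi$ is a trigonometric polynomial, contradicting the claim in Step 2. So $\mathcal E(U)=\emptyset$ for every $\beta$.

Now let $U=U(x')$, where $x=(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}$. Translations in $x''$ act on the finite-dimensional space $\mathcal N$. Their generators $\partial_{x''_i}$ lower the generalized eigenvalues of $x\cdot\nabla$ by one, so they are nilpotent. Every $W\in\mathcal N$ is therefore a finite sum $\sum_\tau W_\tau(x')(x'')^\tau$.

Integrating against test functions of $x''$ shows that each $W_\tau$ belongs to $X_U(\mathbb R^2)$ and has polynomial growth in the weighted norm. The planar operator applied to $W_\tau$ equals a polynomial plus $U$ times a linear combination of the $W_{\tau'}$ with $|\tau'|=|\tau|+2$. By downward induction on $|\tau|$ and the planar result, every $W_\tau$ is a polynomial. This proves Theorem A. ∎

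## 4. Polynomial approximation of the weight

The next lemma approximates $\rho$ relative to its own size, whatever its vanishing order. From now on, *dyadic* means an integer power of $2$.

**Lemma 4.1.** *There are $N$ and $C$, depending only on $n,k,\alpha,\Lambda,D$, with the following property. For $x\in\overline B_{1/2}$ and dyadic $r\le1/4$,*
$$\operatorname{dist}_{H^1(B_1)}\big(\rho(x+r\,\cdot),\mathcal P_N\big)\le Cr^{k+\alpha}h(x,r).$$

*Proof.* All balls are centred at $x$. Write $h(r)=h(x,r)$, and put
$$|g|_r=r^{1-n/2}\|g\|_{L^2(B_r)},\qquad e_m(r)=\min_{p\in\mathcal P_m}|\nabla(\rho-p)|_r.$$
The gradient estimate and doubling give $e_0(r)\le Ch(r)$.

Suppose that $e_m(r)\le Cr^sh(r)$ for all dyadic $r\leq 1/4$. We prove the same bound with $s'=\min\{s+\alpha,k+\alpha\}$ in place of $s$, and with an integer $m'\ge m+k+1+\log_2D$ in place of $m$. Finitely many such steps and Poincaré's inequality then prove the lemma.

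Let $p$ attain $e_m(r)$. Let $A_0=A(x)$, and let $\hat A$ be the Taylor polynomial of $A$ at $x$ of degree $k$. Then
$$-\operatorname{div}(A_0\nabla\rho)=\operatorname{div}\big((\hat A-A_0)\nabla p\big)+\operatorname{div}\Phi,$$
where
$$\Phi=(A-\hat A)\nabla\rho+(\hat A-A_0)\nabla(\rho-p),\qquad|\Phi|_r\le Cr^{s'}h(r).$$
Solve $-\operatorname{div}(A_0\nabla z)=\operatorname{div}\Phi$ with $z\in H_0^1(B_r)$. Then $|\nabla z|_r\le Cr^{s'}h(r)$.

The derivatives of order $m'+1$ of $g=\rho-z$ are $A_0$-harmonic. They do not change when an element of $\mathcal P_{m'}$ is subtracted from $g$. The mean value property with a smooth kernel and integration by parts therefore give
$$r^{m'+1}\sup_{B_{r/2}}|\nabla^{m'+1}g|\le C\min_{q\in\mathcal P_{m'}}|\nabla(g-q)|_r .$$
By Taylor's formula, for dyadic $\theta\le1/2$,
$$e_{m'}(\theta r)\le C_0\theta^{m'+1}e_{m'}(r)+C_\theta r^{s'}h(r),$$
with $C_0$ independent of $\theta$.

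We also have $h(\theta r)\ge\theta^{\log_2D}h(r)$. For small fixed $\theta$, the quotient $\omega(r)=e_{m'}(r)/(r^{s'}h(r))$ thus satisfies $\omega(\theta r)\le\frac12\omega(r)+C$. Hence $\omega$ is bounded. ∎

## 5. Blow-up

Fix a centre $x$ and define
$$E(r)=\min_{P\in\mathcal P_{k+1}}[w-P]_{x,r},$$
with minimizer $P_r$. By (2.1), for $s\ge t$,
$$\sup_{B_s(x)}|P_t-P_{2t}|\le C(s/t)^{k+1}\big(E(t)+E(2t)\big).\tag{5.1}$$
Since $\beta>k+1$, summing over dyadic scales gives, for dyadic $r\le s$,
$$E(t)\le\Theta t^\beta\ \text{ for dyadic }t\in[r,s]\quad\Longrightarrow\quad[w-P_r]_{x,s}\le C\Theta s^\beta.\tag{5.2}$$
If $\rho$ is a polynomial, these statements hold at all scales.

**Lemma 5.1.** *Let $a_j\to a>3/2$. On balls exhausting $\mathbb R^n$, let $\operatorname{div}(A_j\nabla\rho_j)=0$ and $W_j\in X_{\rho_j}$. Assume that the symmetric matrices $A_j$ converge locally uniformly to a constant positive definite matrix $A_\infty$, and that $\rho_j\to p$ in $C^1_{\rm loc}$, where $p\neq0$ is a polynomial. Let $\mathcal L^j$ be the operator associated with $(A_j,\rho_j,a_j)$. Suppose that, for some $C,M$ and every dyadic $R\ge1$:*

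1. *$[W_j]_{0,1}=1$, and $W_j\perp\mathcal P_{k+1}$ in $L^2(B_1,\rho_j^2dx)$;*
2. *$\limsup_j[W_j]_{0,R}\le CR^\beta$;*
3. *$\operatorname{dist}_{H^{-1}(B_R)}(\mathcal L^jW_j,\mathcal P_M)\to0$.*

*Then $a\in\mathcal E(p\circ A_\infty^{1/2})$.*

*Proof.* Fix $R$, and write $\mathcal L^jW_j=Q_j+o(1)$ in $H^{-1}(B_{2R})$, with $Q_j\in\mathcal P_M$. Put $t_j=1+\|Q_j\|_{L^2(B_{2R})}$. By (2.3), the functions $\rho_jW_j/t_j$ are bounded in $H^1(B_R)$, and the fields $W_j\nabla\rho_j/t_j$ are bounded in $L^2(B_R)$.

Suppose $t_j\to\infty$ along a subsequence. By hypothesis 2, both sequences tend to zero in $L^2$ on compact subsets of $B_R\setminus\{p=0\}$. Being bounded, they tend weakly to zero in $H^1(B_R)$ and $L^2(B_R)$ respectively. Then $Q_j/t_j\to0$ in distributions on $B_R$. This is impossible in the finite-dimensional space $\mathcal P_M$. So $t_j$ is bounded.

Along a diagonal subsequence, $\rho_jW_j$ converges strongly in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$. Write the limit as $pW$. The reasoning just used gives $W_j\nabla\rho_j\rightharpoonup W\nabla p$ in $L^2_{\rm loc}$. Thus $W\in X_p$, and the limit operator maps $W$ to a polynomial.

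By hypothesis 2, $[W]_{0,R}=O(R^\beta)$. By hypothesis 1, $W\notin\mathcal P_{k+1}$. The change of variables $x=A_\infty^{1/2}y$ concludes the proof. ∎

Let $U^*$ denote the homogeneous part of highest degree of a polynomial $U$.

**Lemma 5.2.** *For every harmonic polynomial $U\ne0$, we have $\mathcal E(U)\subset\mathcal E(U^*)$.*

*Proof.* Let $W\in\mathcal N(U,a)\setminus\mathcal P_{k+1}$, and consider its excess centred at $0$. For large $R$, the quantity $R^{-\beta}E(R)$ is positive and bounded. Choose dyadic $R_j\to\infty$ such that
$$R^{-\beta}E(R)\le2R_j^{-\beta}E(R_j)\qquad\text{for all dyadic }R\ge R_j.$$
Put
$$\rho_j=R_j^{-\deg U}U(R_j\,\cdot),\qquad W_j=\frac{(W-P_{R_j})(R_j\,\cdot)}{E(R_j)}.$$
Then $\rho_j\to U^*$. In Lemma 5.1, hypothesis 1 follows from minimality and hypothesis 2 from (5.2). Hypothesis 3 holds because the $\mathcal L^jW_j$ are polynomials of bounded degree. Hence $a\in\mathcal E(U^*)$. ∎

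**Proposition 5.3.** *Let $w_j$ be solutions with data $(A_j,\rho_j,a_j,f_j,F_j)$ and fixed $\Lambda,D$. Assume $\mathcal M_j\le1$ and $a_j\to a>3/2$. Suppose that their excesses at points $x_j\in\overline B_{1/2}$ satisfy*
$$\sup\{r^{-\beta}E_j(r):\ r\le1/4\text{ dyadic}\}\to\infty.$$
*Then, along a subsequence, there are $r_j\to0$ such that $A_j(x_j)\to A_\infty$ and*
$$\tilde\rho_j:=\frac{\rho_j(x_j+r_j\,\cdot)}{h_j(x_j,r_j)}\longrightarrow p\quad\text{in }C^1_{\rm loc}(\mathbb R^n),$$
*where $p$ is a nonzero $A_\infty$-harmonic polynomial and $a\in\mathcal E(p^*\circ A_\infty^{1/2})$.*

*Proof.* Maximizing over suitable finite ranges of dyadic radii, choose $r_j$ such that
$$\Theta_j:=r_j^{-\beta}E_j(r_j)\to\infty,\qquad E_j(t)\le\Theta_jt^\beta\quad\text{for dyadic }t\in[r_j,1/4].$$
By (2.1), $E_j(t)\le C(t)$ for each fixed $t$. Hence $r_j\to0$.

Doubling gives $\sup_{B_R}|\tilde\rho_j|\le R^{\log_2D}$ for dyadic $R\geq1$ and large $j$. Also $\sup_{B_1}|\tilde\rho_j|=1$. Interior Schauder estimates and the classical Liouville theorem give the stated convergence along a subsequence.

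Let $P^j$ be the minimizer at scale $r_j$. For any dyadic $s_0\le1/4$, sum (5.1) separately over scales below and above $s_0$. This gives
$$\|P^j\|_{L^\infty(B_1)}\le C\Theta_js_0^\alpha+C(s_0).$$
Thus $\|P^j\|_{L^\infty(B_1)}=o(\Theta_j)$. The function $w_j-P^j$ solves (1.3) with $F_j$ replaced by
$$G_j=F_j+A_j\nabla P^j,\qquad\|G_j\|_{C^{k,\alpha}(B_1)}=o(\Theta_j).$$

Define
$$W_j=\frac{(w_j-P^j)(x_j+r_j\,\cdot)}{\Theta_jr_j^\beta},\qquad\tilde G_j=\frac{G_j(x_j+r_j\,\cdot)}{\Theta_jr_j^{k+\alpha}},\qquad\tilde f_j=\frac{r_jf_j(x_j+r_j\,\cdot)}{\Theta_jr_j^{k+\alpha}}.$$
Hypotheses 1 and 2 of Lemma 5.1 follow from minimality and (5.2). With coefficients $A_j(x_j+r_j\,\cdot)$ and weight $\tilde\rho_j$, the equation reads
$$-\mathcal L^jW_j=\tilde\rho_j\tilde f_j+\operatorname{div}(\tilde\rho_j\tilde G_j)+(a_j-1)\tilde G_j\cdot\nabla\tilde\rho_j.\tag{5.3}$$

Fix a dyadic $R\geq1$. On $B_R$, the functions $\tilde G_j$ and $\tilde f_j$ have size $o(r_j^{-k-\alpha})$. By Taylor's theorem, they differ by $o(1)$ in $L^\infty(B_R)$ from polynomials of degree at most $k$. When $k=0$, we simply have $\tilde f_j\to0$. Since $\tilde\rho_j$ is bounded in $C^1(B_R)$, replacing $\tilde G_j$ and $\tilde f_j$ by these polynomials changes the right side of (5.3) by $o(1)$ in $H^{-1}(B_R)$.

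By Lemma 4.1 at scale $Rr_j$, the function $\tilde\rho_j$ is within $O(r_j^{k+\alpha})$ of $\mathcal P_N$ in $H^1(B_R)$. Replacing it by such a polynomial causes a further error of size
$$O(r_j^{k+\alpha})\cdot o(r_j^{-k-\alpha})=o(1).$$
The resulting right side lies in $\mathcal P_{N+k}$, so hypothesis 3 holds. Lemmas 5.1 and 5.2 complete the proof. ∎

## 6. Proofs of Theorems B and C

Normalize $\mathcal M\le1$. Suppose that at a point $x\in\overline B_{1/2}$,
$$E(r)\le Kr^\beta\qquad\text{for all dyadic }r\le1/4.\tag{6.1}$$
By (5.1), the polynomials $P_r$ converge to some $P^{(x)}$ as $r\to0$ dyadically. By (2.1), (5.1) and (5.2),
$$\|P^{(x)}\|_{L^\infty(B_1)}\le C(1+K),\qquad[w-P^{(x)}]_{x,r}\le CKr^\beta\quad(0<r\le1/4).\tag{6.2}$$

**Proof of Theorem B.** Suppose (6.1) fails at $x_0$ for every $K$, with $A,\rho,a$ fixed and $w,f,F$ varying. Apply Proposition 5.3 with $x_j=x_0$. The limit $p\circ A(x_0)^{1/2}$ is a nonzero multiple of $U$. Hence $a\in\mathcal E(U)$, a contradiction. So (6.1) holds, and (6.2) is the assertion. ∎

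**Proof of Theorem C.** It suffices to prove (6.1) uniformly for $x\in\overline B_{1/2}$. Indeed, (6.2), (2.1) and doubling then give
$$\sup_{B_r(x)}|P^{(x)}-P^{(y)}|\le CKr^\beta\qquad\text{whenever }|x-y|\le r\le1/8.$$
By Whitney's extension theorem, the $P^{(x)}$ are the Taylor polynomials of a $C^{k+1,\alpha}$ function of norm at most $C(1+K)$. This function agrees with $w$ at Lebesgue points outside $Z$, hence almost everywhere in $B_{1/2}$.

In each case, suppose that the uniform bound fails, and apply Proposition 5.3.

*Case 1.* We may choose counterexamples with $a_j\to2$. Then $2\in\mathcal E(p^*\circ A_\infty^{1/2})$, contrary to Theorem A.

*Case 2.* By Theorem A, the set $\mathcal E(p^*\circ A_\infty^{1/2})$ is empty when $n=2$, a contradiction.

In the remaining cases $A,\rho,a$ are fixed. We may assume $x_j\to x_0$, so that $A_\infty=A(x_0)$.

*Case 3.* At an ordinary point $z$ of vanishing order $d$, interior estimates show that $t^{-d}\rho(z+t\,\cdot)$ converges in $C^1_{\rm loc}$ as $t\to0$. The limit $p_z$ is a homogeneous polynomial whose gradient vanishes only at $0$. So ordinary points are isolated in $\Sigma$, and $\Sigma\cap\overline B_{1/2}$ is finite. Exclude the discrete set
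$$\bigcup_{z\in\Sigma\cap\overline B_{1/2}}\mathcal E\big(p_z\circ A(z)^{1/2}\big).$$

If $x_0\notin\Sigma$, the limit $p$ is affine. If $x_0\in\Sigma$, put $t_j=|x_j-x_0|$ and pass to a subsequence along which one of the following holds.

* $t_j=O(r_j)$. Then $p$ is a multiple of a translate of $p_{x_0}$.
* $r_j=o(t_j)$. The $C^1$ convergence at scale $t_j$ shows that the oscillation of $\nabla\rho$ on $B_{Rr_j}(x_j)$ is $o(|\nabla\rho(x_j)|)$ for every $R$. So $p$ is affine.

In all cases $a\notin\mathcal E(p^*\circ A_\infty^{1/2})$, a contradiction.

*Case 4.* We use the dimension theory of globally subanalytic sets [16]. The frontier $\overline{\mathcal G}\setminus\mathcal G$ of a nonempty such set has smaller dimension than $\mathcal G$. Injective globally subanalytic maps preserve dimension, and sets of dimension zero are finite.

Let $m$ bound the vanishing order of $\rho$ on $\overline B_{3/4}$. Normalize polynomials by the Euclidean norm of their coefficients. Let $p_{x,r}$ be the normalized Taylor polynomial of degree $m$ of $\rho(x+r\,\cdot)$ at the origin. The set
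$$\mathcal G=\{(x,r,p_{x,r}):\ x\in\overline B_{3/4},\ 0<r\le1\}$$
is globally subanalytic of dimension $4$. Hence the closed set $\mathcal G_0=\{(x,q):(x,0,q)\in\overline{\mathcal G}\}$ has dimension at most $3$.

Before normalization, the Taylor polynomial has norm at least $cr^m$, while the remainder is $O(r^{m+1})$ on compact sets. So $\mathcal G_0$ consists precisely of the limit points $x=\lim x_j$, paired with the normalized limits of rescalings $\rho(x_j+r_j\,\cdot)$ with $x_j\in\overline B_{3/4}$ and $r_j\to0$. In particular, over each $x\in\overline B_{1/2}$ it is invariant under translating or dilating $q$ and renormalizing. Being closed, it is also invariant under passing to the normalized $q^*$.

Let $\mathcal C$ be the set of $(x,q)\in\mathcal G_0$ such that $x\in\overline B_{1/2}$, $q$ is homogeneous, and $e\cdot\nabla q\not\equiv0$ for every $e\ne0$. It is globally subanalytic. Consider the map
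$$\mathcal C\times\mathbb R^3\to\mathcal G_0,\qquad(x,q,y)\mapsto\Big(x,\frac{q(y+\cdot)}{\|q(y+\cdot)\|}\Big).$$
This map is injective. The top-degree part of the image determines $q$ and the normalizing factor. The next part determines $y\cdot\nabla q$, and hence $y$. If $\mathcal C$ is nonempty, we get $\dim\mathcal C+3\le3$. So $\mathcal C$ is finite.

Exclude the discrete set $\bigcup_{(x,q)\in\mathcal C}\mathcal E(q\circ A(x)^{1/2})$. For the limit $p$ in Proposition 5.3, either $(x_0,p^*/\|p^*\|)\in\mathcal C$, or $p^*$ depends on at most two variables after a linear change of coordinates. In both cases $a\notin\mathcal E(p^*\circ A_\infty^{1/2})$, by the choice of $a$ or by Theorem A. This contradiction completes the proof. ∎
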